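# Schur Numbers Need Long Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the upper bound on a Schur number always be certified by a resolution proof of size polynomial in the formula that encodes it? We show that the answer is no. The standard encoding of Schur Number $k$ has size $2^{O(k\log k)}$. Its refutations have size $2^{\Omega(k^2)}$ for infinitely many $k$, and size $2^{k^{2-o(1)}}$ for all $k$ outside a set of density zero. The bounds are unconditional and survive breaking the color symmetry. They also hold for the Sherali–Adams proof system with arbitrary coefficients. The proof uses an optimal coloring with slightly fewer colors as a black box, so it does not require knowing how fast Schur numbers grow.

## Introduction

More than a century ago, Schur (1917) proved that any coloring of the positive integers with finitely many colors contains a monochromatic solution of $a+b=c$. The *Schur number* $S(k)$ is the length of the longest initial interval on which $k$ colors can avoid such a solution. A lower bound on $S(k)$ is certified by a single coloring, whereas an upper bound has to exclude all colorings. For example, two resolution steps show that $S(1)<2$, but the machine-generated proof of $S(5)<161$ occupies two petabytes (Heule 2018).

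Computations of this kind use satisfiability (SAT) solvers whose core reasoning can be expressed by resolution. This raises the question of whether the long proofs are an artifact of current heuristics or a property of the formulas. The analogous question for Ramsey numbers goes back to Krishnamurthy and Moll (1981) and was answered thirty years later. For Schur numbers, to our knowledge, no lower bound superpolynomial in the size of the formula was known. We prove one.

Our contributions are the following:

- We show that resolution refutations of the formula for $S(k)+1$ numbers and $k$ colors have size $2^{\Omega(k^2)}$ for infinitely many $k$. They have size at least $2^{k^2/(\log\log k)^3}$ for almost all $k$.
- We obtain the same bounds in the presence of a complete symmetry-breaking predicate for the colors.
- We extend the bounds to Sherali–Adams, with no restriction on degrees or coefficients.

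## Schur Numbers and Related Formulas

A *Schur triple* is a solution of $a+b=c$, where $a=b$ is allowed. A subset of an abelian group is *sum-free* if it contains no Schur triple, and a coloring is *proper* if all its classes are sum-free. We write $[N]=\{1,\dots,N\}$ and take logarithms to base two. The only facts we need about $S(k)$ are that it is nondecreasing and that

$$\frac{3^k-1}{2}\le S(k)\le e\,k! \tag{1}$$

(Schur 1917).

Krajíček (2011) proved that the formula stating the exact value of a Ramsey number is hard for constant-depth Frege systems. Like ours, his argument uses an unknown extremal coloring. Pudlák (2012) proved an exponential resolution lower bound for the weaker statement $R(k)\le 4^k$. Carlucci, Galesi, and Lauria (2011) obtained a conditional lower bound for the Paris–Harrington theorem.

A refutation of a Schur formula also refutes the functional pigeonhole principle with $k$ holes, and so has size $2^{\Omega(k^{1/3})}$ (Razborov 2003). This is smaller than the formula itself. The reduction cannot yield a superpolynomial bound, because that principle has refutations of size $2^{O(k)}$. The size–width relation (Ben-Sasson and Wigderson 2001) would require a width bound exponential in $k$, since the number of variables is exponential. We instead measure a clause by the linear rank of the numbers it mentions.

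## Technical Background

**Clauses and assignments.** A *clause* is a disjunction of literals and a *formula* is a conjunction of clauses, which we call its *axioms*. A partial assignment *satisfies* a clause if it makes some literal true and *falsifies* it if it makes all literals false.

**Resolution.** The resolution rule derives $C\lor D$ from $C\lor v$ and $D\lor\overline v$. A *refutation* is a derivation of the empty clause from the axioms. Its *size* is its number of clauses. Runs of conflict-driven clause learning translate into resolution with polynomial overhead (Beame, Kautz, and Sabharwal 2004). The same holds for cube-and-conquer (Heule et al. 2011), since the refutations of the subproblems can be joined along the splitting tree.

**Sherali–Adams.** For a clause $C$, let $[\neg C]$ be the multilinear polynomial that equals $1$ on the Boolean assignments falsifying $C$ and $0$ on all others. A *Sherali–Adams refutation* is an identity

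$$\sum_C\lambda_C\,[\neg C]=-1 \tag{2}$$

with real coefficients, in which $\lambda_C\ge0$ unless $C$ contains an axiom. Its *size* is the number of clauses in the sum. Up to polynomial factors, this is the usual monomial size with twin variables.

## Encoding

We use the encoding of Heule (2018). The formula $F^k_N$ has a variable $v^i_x$ for each $x\in[N]$ and $i\in[k]$, which says that $x$ receives color $i$. It consists of

- the *positive* clauses $v^1_x\lor\dots\lor v^k_x$;
- the *negative* clauses $\overline v^i_a\lor\overline v^i_b\lor\overline v^i_c$ for $a+b=c$; and
- the *optional* clauses $\overline v^h_x\lor\overline v^i_x$ for $h<i$.

The formula is unsatisfiable exactly when $N>S(k)$.

### Symmetry Breaking

The symmetry that permutes the colors can be removed by requiring that colors first appear in increasing order. Let $R^k_N$ consist of $F^k_N$ together with the clauses

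$$v^i_1\lor\dots\lor v^i_{x-1}\lor\overline v^{\,i+1}_x\qquad(x\in[N],\ 1\le i<k). \tag{3}$$

A refutation of $F^k_N$ is also a refutation of $R^k_N$, so we state our results for the latter.

**Theorem 1.** *Let $k$ be sufficiently large, and let $j$ and $N$ be integers with*

$$k^{2/3}\le j\le k/100,\qquad S(k)<N\le S(k-j)^{6/5}.$$

*Every resolution refutation and every Sherali–Adams refutation of $R^k_N$ has size at least $2^{j^2/260}$.*

**Theorem 2.** *In both proof systems, refutations of $R^k_{S(k)+1}$ have size $2^{\Omega(k^2)}$ for infinitely many $k$. They have size at least $2^{k^2/(\log\log k)^3}$ for all $k$ outside a set of natural density zero.*

By (1), the formula in Theorem 2 has size $2^{O(k\log k)}$. Both bounds are therefore superpolynomial.

The proof of Theorem 1 reserves about $j/2$ colors. We use the other colors on all numbers outside a small random set, the *kernel*. We then recolor a few numbers with reserved colors. After this, every unsatisfied clause of a given short refutation involves only a low-dimensional part of the kernel. Finally, we show that all such parts can be colored consistently.

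## From Numbers to Vectors

Fix $k$, $j$, and $N$ as in Theorem 1. Asymptotic notation refers to $k\to\infty$ and is uniform in $j$ and $N$. By (1), we have $k\le\log N\le 2k\log k$.

Let $n=\lfloor j/4\rfloor$. By Bertrand's postulate, there is a prime $q$ with

$$(2N)^{1/n}<q\le2(2N)^{1/n}.$$

Since $(\log N)/j\ge100$, we have $q>3$ and $\log q\le5(\log N)/j$. In particular, $q=N^{o(1)}$. Let $d$ be the largest integer with $q^d\le S(k-j)$. Then

$$d<n\qquad\text{and}\qquad q^d>N^{5/6}/q\ge N^{0.82}. \tag{4}$$

Put

$$s=\lfloor j/2\rfloor,\qquad \ell=\lceil\log q\rceil,\qquad t=\lfloor s/\ell\rfloor .$$

We have $\ell\le6(\log N)/j$ and $j^2/\log N\to\infty$, so

$$t\ge\frac{j^2}{13\log N}. \tag{5}$$

Colors $1,\dots,s$ are called *spare*, and the others are called *base* colors. There are at least $n+d+(k-j)$ base colors.

We represent residues modulo an odd number $Q$ by integers of least absolute value, and use two standard observations. First, the residues of absolute value greater than $Q/3$ form a sum-free set modulo $Q$. Second, a congruence $a+b\equiv c$ between residues of absolute value less than $Q/3$ is an equality of integers. The following constructions are in the spirit of the product colorings of Abbott and Hanson (1972).

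**Lemma 1.** *There are a set $X\subseteq[N]$ and an injection $\varphi\colon X\cup\{0\}\to\mathbb F_q^n$ with $\varphi(0)=0$ such that:*

1. *The set $[N]\setminus X$ has a proper coloring with $n$ colors.*
2. *If $a,b,c\in X$ and $a+b=c$, then $\varphi(a)+\varphi(b)=\varphi(c)$.*
3. *For each integer $i$, the vectors $\varphi(y')-\varphi(y)$ with $y,y'\in X\cup\{0\}$ and $y'-y=i$ take at most $2^n$ values.*

*Proof.* For $0\le h\le n$, let $r_h(x)$ be the residue of $x$ modulo $q^h$, so that $r_0(x)=0$. Let $X$ consist of all $x\in[N]$ with $|r_h(x)|<q^h/3$ for every $h\in[n]$. Every other number has $|r_h(x)|>q^h/3$ for some $h$. Coloring it by the first such $h$ proves the first claim.

For $x\in X\cup\{0\}$, define the integer digits

$$\varphi_h(x)=\frac{r_h(x)-r_{h-1}(x)}{q^{h-1}}\qquad(h\in[n]).$$

Their absolute values are below $(q+1)/3<q/2$. As $x<q^n/2$, we have $x=r_n(x)=\sum_h\varphi_h(x)q^{h-1}$. Reducing the digits modulo $q$ thus gives an injection $\varphi$ with $\varphi(0)=0$. Each $r_h$ is additive on Schur triples in $X$ by the second observation, which proves the second claim.

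If $y'-y=i$, then $r_h(y')-r_h(y)$ is congruent to $i$ modulo $q^h$ and has absolute value below $2q^h/3$. This leaves at most two values for each $h$, and these values determine $\varphi(y')-\varphi(y)$. ∎

**Example 1.** With $q=7$ and $n=2$, the triple $5+8=13$ becomes $(-2,1)+(1,1)=(-1,2)$. The number $3$ lies outside $X$, because its residue modulo $7$ exceeds $7/3$.

**Lemma 2.** *The set $\mathbb F_q^d\setminus\{0\}$ has a proper coloring with $d+(k-j)$ colors. The set $\mathbb F_q\setminus\{0\}$ has a proper coloring $\kappa$ with $\ell$ colors.*

*Proof.* If a vector $u\in\mathbb F_q^d$ has a coordinate with $|u_h|>q/3$, color it by the first such $h$. For every other nonzero vector, the integer $\psi(u)=\sum_hu_hq^{h-1}$ satisfies $1\le|\psi(u)|\le q^d\le S(k-j)$. Fix a proper coloring of $[S(k-j)]$ with $k-j$ further colors, and give $u$ the color of $|\psi(u)|$.

The map $\psi$ is additive on Schur triples of these remaining vectors. If three nonzero integers satisfy $a+b=c$, then their absolute values form a Schur triple in some order. Hence the coloring is proper.

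For $\kappa$, use one color on the residues with $|u|>q/3$. Split the other nonzero residues according to the value of $\lfloor\log|u|\rfloor$. These classes are sum-free by the same reasoning. The number of colors is at most $\lfloor\log(q/3)\rfloor+2\le\ell$. ∎

## Restricting a Short Proof

Let $\Pi$ be any set of fewer than $L=N^{t/20}$ clauses. A clause *mentions* a number $x$ if it contains a variable $v^i_x$ with $i$ spare. It is *wide* if it mentions more than $m=N^{3/4}$ numbers, and *narrow* otherwise. We handle the two kinds separately.

### Choosing the Kernel

For a $d\times n$ matrix $M$ over $\mathbb F_q$, define

$$K=\{x\in X: M\varphi(x)=0\}.$$

The set $[N]\setminus K$ has a proper coloring with base colors. Indeed, Lemma 1 colors $[N]\setminus X$, and each $x\in X\setminus K$ can take the color that Lemma 2 assigns to $M\varphi(x)$, from a disjoint palette.

The *rank* of a set $Y\subseteq X$ is the dimension of the span of $\varphi(Y)$. Let $Y(C)$ denote the set of numbers in $K$ mentioned by the clause $C$.

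**Lemma 3.** *The matrix $M$ can be chosen so that:*

1. *$|K|\le N^{0.2}$.*
2. *Distinct elements of $K\cup\{0\}$ differ by more than $2s$.*
3. *For every narrow $C\in\Pi$, the rank of $Y(C)$ is less than $t$.*

*Proof.* Choose $M$ uniformly at random. It annihilates any $r$ given linearly independent vectors with probability $q^{-dr}$.

By (4), the expected size of $K$ is at most $N^{0.18}$. The first property therefore fails with probability at most $N^{-0.02}$.

If the second property fails, then by Lemma 1 the matrix annihilates one of at most $2s\cdot2^n$ fixed nonzero vectors. Since $2^n\le N^{1/400}$, this has probability $o(1)$.

The third property fails for $C$ only if $K$ contains $t$ numbers mentioned by $C$ whose images under $\varphi$ are independent. Summed over the narrow clauses of $\Pi$, this has probability at most

$$L\,m^t q^{-dt}\le N^{(0.05+0.75-0.82)t}=o(1).$$

Hence some matrix has all three properties. ∎

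We fix such a matrix for the rest of the proof.

### Satisfying the Wide Clauses

To *plant* a spare color on a number outside $K$ means to replace its base color by that color. We choose the plantings greedily, following the usual method for eliminating wide clauses (Beame and Pitassi 1996). The extra requirement here is that they impose no constraint on $K$.

**Lemma 4.** *Spare colors can be planted on a set $P\subseteq[N]\setminus K$ so that:*

1. *Each $i\in[s]$ belongs to $P$ and has color $i$.*
2. *Every wide clause of $\Pi$ is satisfied by the planted colors.*
3. *However $K$ is colored, no Schur triple in $K\cup P$ that meets $P$ is monochromatic.*

*Proof.* Start with $P=[s]$, colored as prescribed. This set avoids $K$ by Lemma 3. A monochromatic triple in $K\cup[s]$ that meets $[s]$ involves exactly one value $i\in[s]$, and its other entries lie in $K$. It would give either $2i\in K$ or two elements of $K$ at distance $i$. Lemma 3 excludes both, so the third property holds initially.

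Call a number *blocked* if it has one of the forms $a$, $a/2$, $a+b$, or $a-b$ with $a,b\in K\cup P$. An unblocked number forms no Schur triple with itself and elements of $K\cup P$. Planting a color on it thus preserves the third property. As long as $|P|\le N^{0.3}$, there are only $O(N^{0.6})\le m/2$ blocked numbers.

Each wide clause therefore mentions at least $m/2$ unblocked numbers. For each of them, some choice of spare color satisfies the clause, since $s\ge2$. There are at most $Ns$ possible plantings. Some planting on an unblocked number thus satisfies at least an $m/(2Ns)$ fraction of the wide clauses that remain unsatisfied. Perform it and repeat.

No wide clause remains after

$$\frac{2Ns}{m}\ln L+1=N^{1/4+o(1)}$$

steps, where we used that $s$ and $\ln L$ are polynomially bounded in $k$. In particular, $|P|\le N^{0.3}$ holds throughout. ∎

Rename the base colors that are still in use as $s+1,s+2,\dots$ in order of first appearance. Let $\sigma$ be the partial assignment that describes the resulting coloring of $[N]\setminus K$ and sets $v^i_x=0$ for all $x\in K$ and $i>s$. Only the spare-color variables of kernel numbers remain unassigned. Lemmas 3 and 4 give:

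$$\text{If } C\in\Pi \text{ is not satisfied by }\sigma,\text{ then } Y(C)\text{ has rank less than } t. \tag{6}$$

For a coloring $\chi\colon Y\to[s]$ of a set $Y\subseteq K$, we write $\sigma\chi$ for the corresponding extension of $\sigma$.

**Lemma 5.** *If $A$ is an axiom of $R^k_N$ and $\chi$ is a proper coloring of a set $Y$ with $Y(A)\subseteq Y\subseteq K$, then $\sigma\chi$ satisfies $A$.*

*Proof.* All variables of $A$ are assigned by $\sigma\chi$. The claim is immediate for positive and optional clauses. A negative clause for a base color is satisfied because the base classes are sum-free. A falsified negative clause for a spare color would give a monochromatic triple in $Y\cup P$. This contradicts Lemma 4 if the triple meets $P$, and the properness of $\chi$ otherwise.

Consider a clause of the form (3). If $i\le s$ and $x>i$, it contains the true literal $v^i_i$. If $x\le i\le s$, then $x$ does not have color $i+1$. If $i>s$, the clause holds because of the way the base colors were renamed. ∎

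## Coloring the Kernel Locally

The kernel has no proper coloring with spare colors, since $N>S(k)$. However, its subsets of rank at most $t$ do. We use a randomized form of the folklore coloring of a vector by its first nonzero coordinate (see, e.g., Bishnoi, Cames van Batenburg, and Ravi 2025).

**Lemma 6.** *For every $Y\subseteq K$ of rank at most $t$, there is a probability distribution $\mu_Y$ on proper colorings $Y\to[s]$. These distributions are consistent: if $Y'\subseteq Y$, then the marginal of $\mu_Y$ on $Y'$ is $\mu_{Y'}$.*

*Proof.* Identify $[t]\times[\ell]$ with a subset of $[s]$. Let $V\subseteq\mathbb F_q^n$ be a subspace of dimension $r\le t$. Choose uniformly and independently an ordered basis $f_1,\dots,f_r$ of the dual space $V^*$ and an injection $\pi\colon[r]\to[t]$. Give each nonzero $u\in V$ the color

$$\bigl(\pi(h),\,\kappa(f_h(u))\bigr),\qquad\text{where } h \text{ is least with } f_h(u)\ne0 .$$

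Vectors of the same color have the same index $h$. Since $f_h$ is linear and $\kappa$ is proper, this coloring is proper. Define $\mu_Y$ by taking $V$ to be the span of $\varphi(Y)$ and pulling the coloring back along $\varphi$. The result is proper by Lemma 1.

For consistency, let $W$ be a subspace of $V$. Let $I$ be the set of indices $h$ for which $f_h|_W$ is not in the span of the earlier restrictions. Then $(f_h|_W)_{h\in I}$ is an ordered basis of $W^*$. For nonzero $u\in W$, the least $h$ with $f_h(u)\neq0$ belongs to $I$. The coloring induced on $W$ is thus the one defined by this basis and $\pi|_I$.

Every automorphism of $W$ extends to an automorphism of $V$. Composing with the extension permutes the ordered bases of $V^*$ and preserves $I$. The automorphisms of $W$ act transitively on the ordered bases of $W^*$. Hence, conditioned on $I$, the induced basis is uniform. Moreover, $\pi|_I$ is an independent uniform injection. This is the distribution that we defined for $W$. ∎

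## The Lower Bound

We now combine the restriction with the local colorings. For resolution, we use an adversary argument like the one that characterizes width (Atserias and Dalmau 2008). Combining a restriction with consistent local distributions is a known route to Sherali–Adams size bounds (Atserias, Lauria, and Nordström 2016).

Suppose that $R^k_N$ has a refutation of size less than $L$. Let $\Pi$ be its set of clauses, and construct $K$ and $\sigma$ as above.

**Resolution.** Call $C\in\Pi$ *exposed* if $Y(C)$ has rank less than $t$ and $\sigma\chi$ falsifies $C$ for some $\chi$ in the support of $\mu_{Y(C)}$. The empty clause is exposed. By Lemma 5, no axiom is.

Let $C$ be the first exposed clause of the refutation, with witness $\chi$. It was derived by resolving on some variable $v^i_x$. Put $Y=Y(C)$ if $\sigma$ assigns this variable, and $Y=Y(C)\cup\{x\}$ otherwise. The rank of $Y$ is at most $t$. By Lemma 6, $\chi$ extends to some $\chi'$ in the support of $\mu_Y$.

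The assignment $\sigma\chi'$ falsifies $C$ and assigns $v^i_x$, so it falsifies one of the premises, say $C'$. Then $Y(C')\subseteq Y$. The clause $C'$ is not satisfied by $\sigma$, so $Y(C')$ has rank less than $t$ by (6). The restriction of $\chi'$ to $Y(C')$ lies in the support of $\mu_{Y(C')}$. Thus $C'$ is exposed, contrary to the choice of $C$.

**Sherali–Adams.** Substitute $\sigma$ into (2). The terms of satisfied clauses vanish, and what remains is an identity of multilinear polynomials. For a monomial whose variables concern a set $Y\subseteq K$ of rank at most $t$, let $E$ of that monomial be the probability that it equals $1$ under $\mu_Y$. Extend $E$ linearly, and note that $E(1)=1$.

By (6), $E$ is defined on every remaining term. By consistency,

$$E\bigl([\neg C]|_\sigma\bigr)=\Pr_{\chi\sim\mu_{Y(C)}}[\,\sigma\chi\text{ falsifies }C\,].$$

This quantity is nonnegative, and by Lemma 5 it is zero if $C$ contains an axiom. Applying $E$ to (2) therefore gives a nonnegative number on the left and $-1$ on the right, a contradiction.

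In both systems, the size is thus at least $L=N^{t/20}$. By (5), this is at least $2^{j^2/260}$, which proves Theorem 1. ∎

### Choosing the Number of Colors

To prove Theorem 2, we show that $N=S(k)+1$ usually meets the hypothesis of Theorem 1. Let $g(k)=\log S(k)$. This function is nondecreasing, and (1) gives $k\le g(k)\le2k\log k$ for $k\ge2$. Call $k$ a *$j$-jump* if $g(k)>1.1\,g(k-j)$. If $k$ is large, $j\le k/100$, and $k$ is not a $j$-jump, then

$$\log(S(k)+1)\le1.1\,g(k-j)+1\le1.2\,g(k-j).$$

So Theorem 1 applies whenever also $j\ge k^{2/3}$.

First take $j=\lfloor k/100\rfloor$. If all large $k$ were jumps, iteration would give $g(k)=\Omega(k^9)$, because $\log1.1/\log(100/99)>9$. This contradicts the upper bound on $g$. Hence the size is $2^{\Omega(k^2)}$ for infinitely many $k$.

Next consider $k\in(z,2z]$ for large $z$, and take $j=\lceil z/(\log\log z)^{5/4}\rceil$. On the interval $[z-j,2z]$, the function $g$ grows by a factor of $O(\log z)$. Along a residue class modulo $j$, every $j$-jump multiplies $g$ by more than $1.1$. Each class thus contains $O(\log\log z)$ jumps in $(z,2z]$, for a total of $O(j\log\log z)=o(z)$. For every other $k\in(z,2z]$, the size is at least

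$$2^{j^2/260}\ge2^{k^2/(\log\log k)^3}.$$

Summing over dyadic intervals shows that the exceptions have density zero. ∎

## Conclusions and Future Work

We showed that the standard encoding of Schur numbers has no polynomial-size refutations in resolution or Sherali–Adams, even after the color symmetry has been broken. No choice of decision heuristic, restart policy, or partition into cubes can make a resolution-based solver run in polynomial time on these formulas.

The result is asymptotic and says nothing about a fixed instance such as $k=6$. It also does not cover proof systems as strong as extended resolution, such as unrestricted DRAT.

Two questions remain. Our argument leaves out the values of $k$ at which $S(k)$ jumps, and it requires $N$ to be close to $S(k)$. It would be interesting to remove both restrictions, for instance by treating $N=\lceil e\,k!\rceil$. Moreover, our bound is quasi-polynomial in the size of the formula, while exhaustive search is doubly exponential in $k$. There are only $2^{O(k^2\log k)}$ choices for the matrix $M$, so a substantially larger bound appears to need another source of randomness.
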